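\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\title{A Hodge index inequality for closed G$_{\mathbf 2}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hodge index inequality for arbitrary closed $\G_2$-structures on compact $7$-manifolds, with an error term given by the spectrum of $\Delta+\frac43\Scal$ on functions. It yields obstructions to exactness that require no symmetry, no sectional curvature bound and no volume bound. For instance, an exact $\G_2$-structure on a manifold with $b_2\geq b_1$ satisfies $\lambda_1\leq\frac43\max|\Scal|$, and the second Betti number of an exact $\G_2$-manifold is bounded in terms of its diameter and a lower Ricci bound.
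\end{abstract}
\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$ is given by a positive $3$-form $\f$. This form determines a metric $g$, an orientation and a dual $4$-form $\psi=*\f$. The structure is called \emph{closed} when $d\f=0$, \emph{exact} when $\f=d\alpha$ for a $2$-form $\alpha$, and \emph{torsion-free} when both $\f$ and $\psi$ are closed.

Suppose that $M$ is compact. If $\f$ is torsion-free, Hodge theory restricts its cohomology class: $[\f]\neq0$, and the quadratic form
\[
Q(a)=\int_M a\W a\W\f,\qquad a\in H^2(M),
\]
is non-degenerate with exactly $b_1(M)$ positive directions, see \cite[\S10.2]{Joy}. The proof uses the fact that the Laplacian preserves the $\G_2$-types of forms, which fails when $\f$ is merely closed. Whether $S^7$ admits a closed, and hence exact, $\G_2$-structure is a well-known open problem, see \cite{FF}.

The known obstructions to exactness assume symmetry or an additional equation. Invariant exact $\G_2$-structures were excluded on nilmanifolds in \cite{CF}, on further solvmanifolds in \cite{FFR,FS}, and on all compact quotients of seven-dimensional simply connected Lie groups by Fino, Mart\'in-Merch\'an and Raffero \cite{FMR}. Kennon \cite{Ken} derived integral identities for the primitive $\alpha$ and excluded the extremally Ricci-pinched case.

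The results of this article apply to every closed $\G_2$-structure on a compact manifold. The scalar curvature of such a structure is non-positive. We let $\nu(g)$ be the largest dimension of a space of smooth functions of mean zero on which
\begin{equation}\label{nu}
\int_M\Big(|du|^2+\frac43\Scal\,u^2\Big)\vol\leq0 .
\end{equation}
If $0<\lambda_1\leq\lambda_2\leq\cdots$ are the positive eigenvalues of the Laplacian on functions, the min-max principle gives
\begin{equation}\label{minmax}
\nu(g)\geq j\geq1\quad\Longrightarrow\quad\lambda_j\leq\tfrac43\max|\Scal| .
\end{equation}

\begin{theorem}\label{MainThm}
Let $\f$ be a closed $\G_2$-structure on a compact connected $7$-manifold $M$.
\begin{enumerate}[a)]
\item Every subspace of $H^2(M)$ on which $Q\geq0$ has dimension at most $b_1(M)+\nu(g)$.
\item If $\f$ is exact, then $b_2(M)+1\leq b_1(M)+\nu(g)$. In particular, if $\f$ is exact and $b_2\geq b_1$, then
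\[
\lambda_{b_2-b_1+1}\leq\tfrac43\max|\Scal| .
\]
\end{enumerate}
\end{theorem}

Equality holds in a) when $\f$ is torsion-free. The term $\nu(g)$ cannot be omitted, and it grows at the correct rate in a tower of examples (Remark \ref{sharp}). Part b) applies to homotopy spheres, to all manifolds with finite fundamental group, and to all nilmanifolds, with no invariance assumption on $\f$.

Since only the spectrum on functions is involved, a lower Ricci bound is enough to control the error term.

\begin{theorem}\label{RicThm}
Let $\f$ be a closed $\G_2$-structure on a compact connected $7$-manifold $M$ of diameter $D$, and suppose that $\Ric\geq-\Lambda D^{-2}g$, where $\Lambda\geq0$.
\begin{enumerate}[a)]
\item If $\Lambda\leq1$, then $\nu(g)=0$. Thus $\f$ is not exact if $b_2\geq b_1$, and $Q$ is negative definite if $b_1=0$.
\item There is a universal $\varepsilon>0$ such that, if $\Lambda\leq\varepsilon$ and $\pi_1(M)$ is neither virtually $\Z$ nor virtually $\Z^2$, then $\f$ is not exact.
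\item If $\f$ is exact, then $b_2(M)\leq C(\Lambda)$, for a constant depending only on $\Lambda$.
\end{enumerate}
\end{theorem}

These manifolds are allowed to collapse and to have arbitrarily large sectional curvature. The analogue of c) for general Riemannian $7$-manifolds is false, as all connected sums of copies of $S^2\times S^5$ carry metrics of positive Ricci curvature \cite{SY}. The theorems do not decide whether $S^7$ admits a closed $\G_2$-structure. They show that any such structure has $\lambda_1\leq\frac43\max|\Scal|$ and has Ricci curvature below $-D^{-2}$ in some direction. We have not been able to remove the two exceptions in b), see Remark \ref{except}.

Let us describe the proof. If $\f=d\alpha$, then $\|\f\|^2=\langle\alpha,d^*\f\rangle_{L^2}$, so the torsion is large unless every primitive is large. The usual way to find a small primitive needs a spectral gap for the Hodge Laplacian on forms, and this gap can tend to zero under collapse, even with bounded sectional curvature and diameter \cite{CC}. We choose instead a primitive whose $\Lambda^2_7$-component is given by the gradient of a function $u$. This condition is the abelian case of the $\G_2$-monopole equation of Donaldson and Segal \cite{DS}, and we use only its Fredholm index. Stokes' theorem bounds the remaining component by $du$, and $u$ then satisfies \eqref{nu}. For a primitive of $\f$, the two identities in Lemma \ref{ident} and the vanishing of $\int\alpha\W\alpha\W\f$ appear in \cite[\S3]{Ken}. The choice of gauge and the dimension count are what turn them into obstructions.

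Theorem \ref{MainThm} is proved in Section \ref{IndexSect}, together with a uniform lower bound for the class $[\f]$. Theorem \ref{RicThm} is proved in Section \ref{RicSect}. In Section \ref{InvSect} we return to Lie groups and show that a unimodular Lie algebra with an exact $\G_2$-structure has $b_2<b_1$.

\subsection*{Notation}
All cohomology has real coefficients. We write $|\cdot|$ for the pointwise norm, normalized by $|\f|^2=7$, and $\|\cdot\|$ for the $L^2$-norm. The Laplacian $\Delta=d^*d$ on functions is non-negative, and $C^\infty_0$ denotes the smooth functions of mean zero.

\section{The index inequality}\label{IndexSect}

Throughout this section, $M$ is compact and connected and $\f$ is closed. We use the following standard facts, see \cite{Bry}. Every $2$-form has a unique orthogonal decomposition
\[
\gamma=\iota_X\f+\sigma,\qquad \sigma\in\Omega^2_{14},
\]
where $X$ is a vector field, and
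\begin{equation}\label{alg}
|\iota_X\f|^2=3|X|^2,\qquad \gamma\W\psi=3*X^\flat,\qquad \gamma\W\f=*(2\,\iota_X\f-\sigma).
\end{equation}
The torsion of $\f$ is a form $\tau\in\Omega^2_{14}$ satisfying
\begin{equation}\label{tors}
d\psi=\tau\W\f=-*\tau,\qquad \Scal=-\tfrac12|\tau|^2 .
\end{equation}

\begin{lemma}\label{ident}
For every $2$-form $\gamma=\iota_X\f+\sigma$ we have
\begin{align}
\gamma\W\gamma\W\f&=\big(6|X|^2-|\sigma|^2\big)\vol,\label{quad}\\
3\operatorname{div}X&=\langle d\gamma,\f\rangle-\langle\sigma,\tau\rangle.\label{div}
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from \eqref{alg}. For the second, differentiate $\gamma\W\psi=3*X^\flat$. We have $d\gamma\W\psi=\langle d\gamma,\f\rangle\vol$, and $\gamma\W d\psi=-\langle\sigma,\tau\rangle\vol$ by \eqref{tors}.
\end{proof}

To treat both parts of Theorem \ref{MainThm} together, we enlarge $H^2(M)$. Let
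\[
Z_\f=\{\gamma\in\Omega^2(M)\ |\ d\gamma=t\f\text{ for some constant }t\},\qquad H_\f=Z_\f/d\Omega^1(M).
\]
If $\f$ is not exact, then $H_\f=H^2(M)$. If $\f$ is exact, then $H_\f$ contains $H^2(M)$ as a hyperplane, so it has dimension $b_2(M)+1$.

\begin{lemma}\label{Qlem}
The quadratic form $Q(\gamma)=\int_M\gamma\W\gamma\W\f$ descends to $H_\f$. If $\f$ is exact, it vanishes identically on $H_\f$.
\end{lemma}
\begin{proof}
For $\gamma\in Z_\f$, the $5$-form $\gamma\W\f$ is closed, because $\f\W\f=0$. Hence $\int_M d\theta\W\gamma\W\f=0$ for every $1$-form $\theta$, which proves the first claim. If $d\gamma=t\f$ with $t\neq0$, then $3t\,\gamma\W\gamma\W\f=d(\gamma^3)$, so $Q(\gamma)=0$. When $\f$ is exact, such classes are dense in $H_\f$.
\end{proof}

We now introduce the operator that fixes the gauge.

\begin{lemma}\label{Plem}
The operator
\[
P:C^\infty_0\oplus\Omega^1\longrightarrow C^\infty_0\oplus\Omega^1,\qquad P(u,\theta)=\big(d^*\theta,\ du+*(d\theta\W\psi)\big),
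\]
has finite-dimensional kernel and cokernel, and its index is zero.
\end{lemma}
\begin{proof}
First consider the same operator on $C^\infty\oplus\Omega^1$. Suppose that its symbol at $\xi\neq0$ annihilates $(u,\theta)$, namely
\[
\langle\xi,\theta\rangle=0,\qquad u\,\xi+*(\xi\W\theta\W\psi)=0 .
\]
The two terms in the second equation are orthogonal, so $u=0$ and $\xi\W\theta\in\Lambda^2_{14}$. Since $\xi\W\theta$ has square zero, \eqref{quad} gives $\xi\W\theta=0$, whence $\theta=0$. Thus the operator is elliptic.

For $1$-forms $\theta,\eta$ we have
\[
\int_M\eta\W d\theta\W\psi-\int_M\theta\W d\eta\W\psi=\int_M\eta\W\theta\W d\psi .
\]
Therefore the operator differs from its formal adjoint by a term of order zero, and it has index zero. Its image lies in $C^\infty_0\oplus\Omega^1$. Removing the constants from the domain lowers the index by one, and removing them from the target raises it by one.
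\end{proof}

The key estimate is the following.

\begin{proposition}\label{key}
Let $\gamma\in Z_\f$ and $u\in C^\infty_0$ satisfy
\begin{equation}\label{gauge}
du+*(\gamma\W\psi)=0,
\end{equation}
and suppose that $Q(\gamma)\geq0$. Then $u$ satisfies \eqref{nu}. Moreover, if $u=0$, then $\gamma=0$.
\end{proposition}
\begin{proof}
Write $\gamma=\iota_X\f+\sigma$ and $d\gamma=t\f$. By \eqref{alg}, equation \eqref{gauge} says that $X=-\frac13\nabla u$. Integrating \eqref{quad} and using $Q(\gamma)\geq0$, we obtain
\begin{equation}\label{sigma}
\|\sigma\|^2\leq6\|X\|^2=\tfrac23\|du\|^2 .
\end{equation}
This proves the last claim. Next, \eqref{div} becomes
\[
\Delta u=7t-\langle\sigma,\tau\rangle .
\]
We multiply by $u$ and integrate. The constant term disappears, as $u$ has mean zero, and \eqref{sigma} gives
\[
\|du\|^2=-\int_M\langle\sigma,u\tau\rangle\vol\leq\|\sigma\|\,\|u\tau\|\leq\sqrt{2/3}\;\|du\|\,\|u\tau\| .
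\]
Consequently, $\|du\|^2\leq\frac23\|u\tau\|^2=-\frac43\int_M\Scal\,u^2\vol$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemma \ref{Qlem} and \eqref{minmax}, it suffices to show that every subspace of $H_\f$ on which $Q\geq0$ has dimension at most $b_1(M)+\nu(g)$. Lift such a subspace to a subspace $W\subset Z_\f$ of the same dimension, so that $W\cap d\Omega^1=0$. Define
\[
L:W\oplus C^\infty_0\oplus\Omega^1\longrightarrow C^\infty_0\oplus\Omega^1,\qquad
L(\beta,u,\theta)=P(u,\theta)+\big(0,*(\beta\W\psi)\big).
\]
By Lemma \ref{Plem}, $L$ has index $\dim W$. Hence $\dim\ker L\geq\dim W$.

Let $(\beta,u,\theta)\in\ker L$, and set $\gamma=\beta+d\theta$. Then $(\gamma,u)$ solves \eqref{gauge}, and $Q(\gamma)=Q(\beta)\geq0$. So Proposition \ref{key} applies to every element of $\ker L$. Consider the linear map
\[
\ker L\longrightarrow C^\infty_0,\qquad(\beta,u,\theta)\longmapsto u .
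\]
Every function in its image satisfies \eqref{nu}, so the image has dimension at most $\nu(g)$. On its kernel we have $\beta+d\theta=0$, and thus $\beta=0$ and $d\theta=0$. As $d^*\theta=0$, the form $\theta$ is harmonic. The kernel therefore has dimension at most $b_1(M)$, and we conclude that
\[
\dim W\leq\dim\ker L\leq b_1(M)+\nu(g).\qedhere
\]
\end{proof}

The same gauge shows that the class $[\f]$ stays a definite distance from zero.

\begin{proposition}\label{stable}
Suppose that $b_1(M)=0$ and $\max|\Scal|\leq\frac3{32}\lambda_1$. Then every closed $3$-form $\chi$ cohomologous to $\f$ satisfies $\max|\chi|>\frac15$.
\end{proposition}
\begin{proof}
Here $\nu(g)=0$. Taking $W=0$ in the previous proof, we see that $P$ is injective, and hence surjective. We can then choose $\gamma=\iota_X\f+\sigma$ and $u\in C^\infty_0$ satisfying $d\gamma=\f-\chi$ and \eqref{gauge}.

Assume that $\eta=\max|\chi|\leq\frac15$, and let $V$ be the volume of $M$. By Stokes' theorem, $\int_M\gamma^2\W\f=\int_M\gamma^2\W\chi$. Putting $\gamma$ in normal form shows that $|\gamma\W\gamma|\leq2|\gamma|^2$. So \eqref{quad} gives
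\[
\|\sigma\|^2-6\|X\|^2\leq2\eta\big(3\|X\|^2+\|\sigma\|^2\big),
\]
and therefore $\|\sigma\|^2\leq12\|X\|^2=\frac43\|du\|^2$. Since $\max|\tau|^2\leq\frac3{16}\lambda_1$, we get
\begin{equation}\label{st}
\|\sigma\|\max|\tau|\leq\tfrac12\sqrt{\lambda_1}\,\|du\| .
\end{equation}
Equation \eqref{div} now reads $\Delta u=7-\langle\chi,\f\rangle-\langle\sigma,\tau\rangle$, where $|\langle\chi,\f\rangle|\leq\sqrt7\,\eta$. Multiplying by $u$, integrating, and using \eqref{st} together with $\sqrt{\lambda_1}\|u\|\leq\|du\|$, we find
\[
\sqrt{\lambda_1}\,\|du\|\leq2\sqrt7\,\eta\sqrt V .
\]
Integrating the equation itself then gives
\[
7V\leq\sqrt7\,\eta V+\|\sigma\|\max|\tau|\sqrt V\leq2\sqrt7\,\eta V,
\]
which contradicts $\eta\leq\frac15$.
\end{proof}

\begin{remark}\label{sharp}
Let $Y$ be a compact oriented hyperbolic $4$-manifold. Its twistor space $N$ is a quotient of $\mathrm{SO}_0(4,1)/\mathrm U(2)$, and so it carries an $\mathrm{SU}(3)$-structure $(\omega,\rho)$ with $d\omega=0$ and $d\rho=0$, see \cite{PR}. The fibres of $N\to Y$ are symplectic. Thus $\f=\omega\W dt+\rho$ is a closed $\G_2$-structure on $M=N\times S^1$, and the pull-back of $Q$ to $H^2(Y)$ is a non-zero multiple of the intersection form.

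As $Y$ has signature zero, $Q$ has at least $\frac12b_2(Y)$ positive directions, while $b_1(M)=b_1(Y)+1$. The difference of these two numbers is $\frac12\chi(Y)-2$. Along a tower of finite covers of $Y$, it grows linearly in the degree. On the other hand, $\nu(g)$ grows at most linearly in the degree, by Neumann bracketing over the lifts of a fixed triangulation of $M$. Hence the error term in Theorem \ref{MainThm} is necessary, and it has the correct order of growth in these examples.
\end{remark}

\section{Lower Ricci bounds}\label{RicSect}

We recall three results on a compact connected Riemannian $7$-manifold of diameter $D$ with $\Ric\geq-\Lambda D^{-2}g$.
\begin{enumerate}[i)]
\item $D^2\lambda_1\geq\pi^2-\frac12\Lambda$. This is the case $s=\frac12$ of the estimate $\lambda_1\geq4s(1-s)\pi^2/D^2+sK$, which holds for $0<s<1$ whenever $\Ric\geq Kg$ with $K\in\R$, see \cite{FLL}.
\item There are positive constants $c(\Lambda)$ and $B(\Lambda)$ such that $D^2\lambda_j\geq c(\Lambda)\,j^{2/7}$ for all $j\geq1$, and $b_1\leq B(\Lambda)$, see \cite{Gro,HKP}.
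\item There are universal constants $\varepsilon_0>0$ and $m\geq1$ such that, if $\Lambda\leq\varepsilon_0$, then $\pi_1$ has a nilpotent subgroup of index at most $m$, see \cite{KW}.
\end{enumerate}
We also need a standard consequence of Dixmier's exact sequence \cite{Dix}.

\begin{lemma}\label{nil}
A real nilpotent Lie algebra $\frn$ satisfies $b_2(\frn)\geq b_1(\frn)$, unless it has dimension one or two.
\end{lemma}
\begin{proof}
We may assume that $\frn\neq0$. Choose an ideal $\frh$ of codimension one and an element $x\notin\frh$. There are exact sequences
\[
0\to\coker\big(x|_{H^{j-1}(\frh)}\big)\to H^j(\frn)\to\ker\big(x|_{H^j(\frh)}\big)\to0 .
\]
Setting $k_j=\dim\ker(x|_{H^j(\frh)})$, we get $b_1(\frn)=k_1+1$ and $b_2(\frn)=k_1+k_2$. Since $x$ acts nilpotently, $k_j\geq1$ whenever $H^j(\frh)\neq0$.

If $\dim\frn\geq2$, then $H^1(\frh)\neq0$, so $b_2(\frn)\geq1$. If $\dim\frn\geq3$, this last statement applies to $\frh$. Then $k_2\geq1$, and $b_2(\frn)\geq b_1(\frn)$.
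\end{proof}

\begin{proof}[Proof of Theorem \ref{RicThm}]
By \eqref{tors} and the Ricci bound, $-7\Lambda D^{-2}\leq\Scal\leq0$. Hence
\begin{equation}\label{scalbound}
\tfrac43D^2\max|\Scal|\leq\tfrac{28}3\Lambda .
\end{equation}

a) If $\Lambda\leq1$, then i) gives $D^2\lambda_1\geq\pi^2-\frac12>\frac{28}3$. So $\nu(g)=0$, by \eqref{minmax} and \eqref{scalbound}. The remaining claims follow from Theorem \ref{MainThm}.

b) Let $\varepsilon=\min\{\varepsilon_0,(2m)^{-2}\}$, and suppose that $\f$ is exact and $\Lambda\leq\varepsilon$. By iii), there is a connected cover $M'\to M$ of degree at most $m$ whose fundamental group $\Gamma$ is nilpotent. The manifold $M'$ is covered by at most $m$ closed balls of radius $D$, so its diameter is at most $2mD$. Part a) therefore applies to the pull-back of $\f$, and it gives $b_2(M')<b_1(M')$.

We have $b_1(\Gamma)=b_1(M')$ and, by Hopf's theorem, $b_2(\Gamma)\leq b_2(M')$. The torsion subgroup of $\Gamma$ is finite, and the quotient is a lattice in a simply connected nilpotent Lie group. By Nomizu's theorem \cite{Nom}, the Lie algebra $\frn$ of this group has the same Betti numbers as $\Gamma$. Thus $b_2(\frn)<b_1(\frn)$, and Lemma \ref{nil} shows that $\frn$ is $\R$ or $\R^2$. Consequently, $\pi_1(M)$ is virtually $\Z$ or virtually $\Z^2$.

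c) By ii), \eqref{minmax} and \eqref{scalbound}, we have $c(\Lambda)\,\nu(g)^{2/7}\leq\frac{28}3\Lambda$. Theorem \ref{MainThm} then gives
\[
b_2(M)<B(\Lambda)+\left(\frac{28\Lambda}{3c(\Lambda)}\right)^{7/2}.\qedhere
\]
\end{proof}

\begin{remark}
Some manifolds admit $\G_2$-structures and metrics of positive Ricci curvature, but no closed $\G_2$-structure with $\Ric\geq-D^{-2}g$. By part a), this is the case for $S^7$ and $S^2\times S^5$, where every closed $3$-form is exact. It is also the case for $S^2\times S^2\times S^3$, where $Q$ has a non-zero null vector for every class in $H^3$.
\end{remark}

\section{The invariant case}\label{InvSect}

On a unimodular Lie algebra there are no non-constant functions, and the error term disappears. No lattice is needed.

\begin{proposition}\label{Lie}
Let $\frg$ be a seven-dimensional unimodular Lie algebra with a closed $\G_2$-structure $\f$. Every subspace of $H^2(\frg)$ on which $a\W a\W\f\geq0$ has dimension at most $b_1(\frg)$. If $\f$ is exact, then $b_2(\frg)<b_1(\frg)$.
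\end{proposition}
\begin{proof}
Unimodularity means that $d$ vanishes on $\Lambda^6\frg^*$. So we can define $Z_\f$, $H_\f$ and $Q(\gamma)=*(\gamma\W\gamma\W\f)$ in the Chevalley--Eilenberg complex, and Lemma \ref{Qlem} holds with the same proof.

Let $T:\frg^*\to\frg^*$ be given by $T\theta=*(d\theta\W\psi)$. If $T\theta=0$, then $d\theta\in\Lambda^2_{14}$ and $0=Q(d\theta)=-|d\theta|^2$. Hence $\ker T$ consists of the closed $1$-forms, and $\dim\coker T=b_1(\frg)$.

Now consider the well-defined map
\[
H_\f\longrightarrow\coker T,\qquad[\gamma]\longmapsto[*(\gamma\W\psi)] .
\]
A non-zero class in its kernel has a representative in $\Lambda^2_{14}$, so $Q$ is negative on it. The map is therefore injective on every subspace where $Q\geq0$, and both claims follow.
\end{proof}

Together with Lemma \ref{nil}, this recovers the nilpotent case of \cite{CF,FMR} without any classification.

\begin{remark}\label{except}
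Proposition \ref{Lie} is sharp. The two unimodular Lie algebras with exact $\G_2$-structures described in \cite{FFR} have $(b_1,b_2)=(1,0)$ and $(b_1,b_2)=(2,1)$. These are also the Betti numbers of $\Z$ and $\Z^2$, the exceptional groups in Theorem \ref{RicThm}. Thus the exceptions cannot be removed by an argument that applies equally to unimodular Lie algebras. The corresponding Lie groups have no lattices, so they do not provide compact counterexamples.
\end{remark}

\end{document}
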